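\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RE{\mathbb R}
\def\Hs{\mathsf H}
\def\As{\mathscr A}
\def\Cs{\mathscr C}
\def\Ns{\mathscr N}
\def\Vs{\mathscr V}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cos}{Cos}
\DeclareMathOperator{\Sin}{Sin}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Inverse wave scattering in finite time]
{Inverse wave scattering in finite time: an exact and stable factorization method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\RE^n$ be a compact scatterer, probed by waves which are generated by a pulse in a ball $B$ and recorded in $B$ up to a finite time $t_\circ$. From these data we construct a compact nonnegative operator in $L^2(B)$ for which the factorization method is exact. For sound-soft and sound-hard scatterers no regularity is needed and, with an instantaneous pulse, the Picard series determines the region that the waves reach within time $t_\circ/2$; no method can see farther. Pulses of finite duration, Robin and semi-transparent boundary conditions, penetrable media and, for Maxwell's equations, perfect conductors are also treated. If the data contain an error $\delta$, an explicit level set of the regularized indicator recovers a Lipschitz scatterer within Hausdorff distance $C(\log|\log\delta|/|\log\delta|)^\gamma$, with $\gamma=1$ for smooth or convex scatterers.
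\end{abstract}
\maketitle

\section{Introduction.}

We study the reconstruction of a scatterer from waves which are emitted and recorded in a small region during a finite time. Sampling methods decide whether a point belongs to the scatterer by a linear computation on the data. The factorization method (see \cite{KG}) does so through a necessary and sufficient condition, and several authors have looked for a version of it for time-dependent waves. The linear sampling method was carried over to the time domain in \cite{CHLM} (see \cite{CMS} for penetrable media), but it does not characterize the scatterer. The factorization methods of \cite{CHL} and \cite{HL} do, at the price of a perturbation of the measured operator. Mantile and Posilicano \cite{MP} avoided any perturbation by working with the Laplace transform $F^\Lambda_\lambda$ of the scattered field. All these results need the waves for all times. In \cite{MP} the error caused by a finite recording time and a finite pulse is estimated in operator norm, and two questions are left open: whether the method works with such data, and whether it is stable. A norm estimate cannot answer them, because the convergence of a Picard series depends on arbitrarily small eigenvalues.
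\par
Here we obtain an exact and stable method by replacing the truncated Laplace transform with another operator, $F^{\Lambda,T}_\lambda$, built from the same measurements. Let $K$ be the scatterer, $B$ the ball containing sources and detectors, $t_\circ$ the recording time and $\varepsilon\ge0$ the duration of the pulse. Put $T=t_\circ/2-\varepsilon$ and let $X_T$ be the set of points joined to $B$ by a path shorter than $T$ which avoids $K$. If $K$ is the closure of an obstacle $\Omega$, then, for $x\in\Omega\cup(X_T\backslash\overline B)$,
$$
x\in\Omega\iff\sum_k\frac{|\langle g^x,\psi_k\rangle_{L^2(B)}|^2}{\mu_k}<+\infty\,,
$$
where $\mu_k,\psi_k$ are the eigenvalues and eigenfunctions of $F^{\Lambda,T}_\lambda$ and $g^x$ is the fundamental solution of $-\Delta+\lambda$ with pole $x$ (Theorem \ref{exact}). The parameter $\lambda$ is fixed and $T>0$ is arbitrary. Shadowed parts of the boundary and cavities are recovered as well. For sound-soft and sound-hard scatterers and $\varepsilon=0$ the recording time is optimal (Remark \ref{optimal}). With data known up to an error $\delta$, an explicit level set of the regularized series lies within $C(\log|\log\delta|/|\log\delta|)^\gamma$ of $K$ (Theorem \ref{stable}). This also recovers sound-soft screens by sampling points rather than test surfaces. Both theorems extend to perfect conductors (Theorem \ref{maxwell}), for which the usual proof of the factorization method at a real frequency does not apply.
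\par
Finite-time data do not determine $F^\Lambda_\lambda$ in general. They do determine the scalar products of the waves, and so allow us to use these waves as trial functions for the unknown resolvent. The error in this approximation is quadratic in a residual whose norm is again given by the data. Adding a multiple of the squared residual restores the positivity which truncation destroys. This enlarges the range of the square root of the data operator, but only by functions which solve $\Delta w=\lambda w$ in $X_T$, and these do not affect the test. The computation of scalar products is Blagove\v s\v censki\u\i's identity, on which the boundary control method rests \cite{Bel}. It is used for Galerkin models in \cite{DMTZ} and for converting time-domain into frequency-domain boundary data in \cite{Yang}. The residual bounds are analogous to the Gauss and Gauss--Radau bounds of \cite{GM}. The stability proof borrows from \cite{John60} and \cite{Rob}, and from the use of Christoffel functions in support estimation \cite{LP}.
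\par
Among earlier methods for finite-time data, the enclosure method \cite{Ike} gives the distance from the source to the obstacle, and the method of \cite{Oks} gives a distance hull. Uniqueness from finite-time data is known from the boundary control method \cite{Bel}, and logarithmic stability for an unknown boundary, with one wave and a sufficiently long observation, is proved in \cite{Ves}. Convergence of a regularized factorization method is proved in \cite{Lech}; we know of no earlier rate for the reconstructed set. As for the Picard criterion in \cite{MP}, the resolvent difference must have a sign, so that mixed sound-soft and sound-hard obstacles are not covered. We do not claim that the power of the logarithm is optimal. A logarithmic modulus is known to be unavoidable for potentials in the shadow of an obstacle \cite{BLOS}.

\section{The resolvent difference for Laplacians with a compact scatterer.}

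Let $n\ge2$, let $K\subset\RE^n$ be compact with $X:=\RE^n\backslash K$ connected, and let $B$ be an open ball with $\overline B\subset X$. For $x\in X$ let $d(x)$ be the infimum of the lengths of the paths in $X$ from $B$ to $x$. For $T>0$ the set
$$
X_T:=\{x\in X: d(x)<T\}
$$
is open, connected and contains $\overline B$. Scalar products are conjugate-linear in the first variable.
\par
Let $\Hs$ be a Hilbert space containing $L^2(X)$ as a closed subspace; $1_X$ and $1_B$ denote the orthogonal projections onto $L^2(X)$ and $L^2(B)$. The scatterer is described by a self-adjoint operator $\Delta_\Lambda\le\lambda_\Lambda$ in $\Hs$, $\lambda_\Lambda\ge0$, such that
\be\label{ext}
C_c^\infty(X)\subset\text{dom}(\Delta_\Lambda)\,,\qquad \Delta_\Lambda\varphi=\Delta\varphi\quad\text{for }\varphi\in C_c^\infty(X)\,.
\ee
The label $\Lambda$, as in \cite{MP}, stands for the boundary conditions or the medium. We fix $\lambda>\lambda_\Lambda$ and set $\omega:=\sqrt\lambda$,
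$$
R^0_\lambda:=(-\Delta+\lambda)^{-1},\qquad R^\Lambda_\lambda:=(-\Delta_\Lambda+\lambda)^{-1},
$$
$$
D_\lambda:=1_XR^\Lambda_\lambda1_X-1_XR^0_\lambda1_X\,,\qquad F^\Lambda_\lambda:=1_BD_\lambda1_B\,.
$$
Thus $F^\Lambda_\lambda$ is the infinite-time data operator of \cite{MP}. For $x\notin\overline B$ and $f\in L^2(B)$ one has $R^0_\lambda f(x)=\langle g^x,f\rangle_{L^2(B)}$. For an open set $O$, $\As(O)$ is the space of solutions of $\Delta w=\lambda w$ in $O$; they are real analytic. By \eqref{ext}, $D_\lambda$ vanishes on $(\lambda-\Delta)C_c^\infty(X)$, and so
\be\label{ranD}
\ran(|D_\lambda|^{1/2})\subset(\ker D_\lambda)^\perp\subset\As(X)\,.
\ee
We use two hypotheses. The first is assumed throughout.
\vskip5pt\noindent
(S) There is $s\in\{-1,1\}$ such that $sD_\lambda\ge0$.
\par\noindent
(M) There is a finite positive measure $\sigma$ on $K$ such that
$$
\int_K|R^0_\lambda f|^2\,d\sigma\le s\langle f,F^\Lambda_\lambda f\rangle\,,\qquad f\in L^2(B)\,.
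$$

\subsection{Examples.}\label{examples}
Put $E_O(v):=\int_O(|\nabla v|^2+\lambda|v|^2)\,dx$ and $E:=E_{\RE^n}$. Let $\mathfrak a$ be the quadratic form of $\lambda-\Delta_\Lambda$, $f\in L^2(X)$ and $u:=R^0_\lambda f$. Then $\langle f,u\rangle=E(u)$ and
\be\label{var}
\langle f,D_\lambda f\rangle=\max_v\big(2\re\langle f,v\rangle-\mathfrak a(v)\big)-E(u)\,.
\ee
Moreover $2\re\langle f,v\rangle-E(v)-E(u)=-E(u-v)$ for $v\in H^1(\RE^n)$. Below, $\Omega$ is a bounded Lipschitz open set with boundary $\Gamma$, $\Sigma\subseteq\Gamma$ is relatively open, and $dS$ is the surface measure.

\subsubsection{Sound-soft scatterers.}\label{soft}
Here $K$ is arbitrary, $\Hs=L^2(X)$ and $\mathfrak a=E_X$ on $H^1_0(X)$. By \eqref{var}, $-\langle f,D_\lambda f\rangle=\min_vE(u-v)\ge\lambda\|u\|^2_{L^2(K)}$. Hence $s=-1$ and one can take $d\sigma=\lambda\,dx$. For a screen $K=\overline\Sigma$ the trace theorem allows $d\sigma=c\,dS$.

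\subsubsection{Sound-hard and Robin scatterers.}\label{hard}
Let $K$ be arbitrary, $\Hs=L^2(X)$ and $\mathfrak a=E_X$ on $H^1(X)$. Taking $v=u|X$ gives $\langle f,D_\lambda f\rangle\ge E_K(u)$. Hence $s=1$ and $d\sigma=\lambda\,dx$. If $K=\overline\Omega$ and $\int_\Gamma\theta|v|^2dS$ is added to $\mathfrak a$, with $\theta\in L^\infty(\Gamma)$ real, the same choice gives $\langle f,D_\lambda f\rangle\ge\frac12E_\Omega(u)$ for large $\lambda$.

\subsubsection{Semi-transparent boundaries and penetrable media.}
Let $\mathfrak a=E+\mathfrak b$ on $H^1(\RE^n)$, where the form $\mathfrak b$ is bounded and has one sign. Then $\langle f,D_\lambda f\rangle=-\min_v(E(u-v)+\mathfrak b(v))$. If $\mathfrak b\le0$ take $v=u$; if $\mathfrak b\ge0$ use $\mathfrak b(u)\le2\mathfrak b(v)+CE(u-v)$. In both cases $s\langle f,D_\lambda f\rangle\ge c\,|\mathfrak b(u)|$, with $s$ opposite to the sign of $\mathfrak b$.
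\par
This covers $\Delta_\Lambda=\varrho^{-1}\Delta$ in $L^2(\RE^n,\varrho\,dx)$, where $\varrho>0$, $\varrho^{\pm1}\in L^\infty$ and $\varrho-1$ has one sign and is supported in $K$; here $d\sigma=c\,|\varrho-1|\,dx$. It also covers $\mathfrak b(v)=\int_\Sigma\alpha|v|^2dS$ with $\alpha^{\pm1}\in L^\infty$ of one sign, and $d\sigma=c\,dS$ on $\Sigma$. If $\Sigma=\Gamma$ we take $K=\overline\Omega$ and $d\sigma=c\,dx$, since $\|u\|_{L^2(\Omega)}\le C\|u\|_{L^2(\Gamma)}$. The last bound follows from Green's formula and Ne\v cas' estimate $\|\partial_\nu\phi\|_{L^2(\Gamma)}\le C\|(\lambda-\Delta)\phi\|_{L^2(\Omega)}$, $\phi\in H^1_0(\Omega)$ (see \cite[Theorem 4.24]{McL}).
\par
Finally let $K=\overline\Omega$ and $\mathfrak a(v)=E_{\RE^n\backslash\Gamma}(v)+\int_\Gamma\theta\,|[v]|^2dS$, where $[v]$ is the jump across $\Gamma$ and $\theta\in L^\infty(\Gamma)$ is real. Taking $v=u-t1_\Omega u$ gives $\langle f,D_\lambda f\rangle\ge(2t-Ct^2)E_\Omega(u)$. Hence $s=1$ and $d\sigma=c\,dx$.

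\section{Wave scattering in finite time.}

Put $\Cos(t):=\cos(t\sqrt{-\Delta_\Lambda})$ and $\Sin(t):=\int_0^t\Cos(t')\,dt'$, and let $\Cos_0$ be the free cosine function. Then $\|\Cos(t)\|\le e^{\omega|t|}$. By \eqref{ext}, for every $p\in\Hs$ the function $1_X\Cos(t)p$ solves the wave equation $\partial_t^2U=\Delta U$ in $\RE\times X$, in the sense of distributions. We recall two classical uniqueness results for this equation.
\vskip5pt\noindent
(U1) A solution $U\in C(\RE;L^2(B))$ which is even in $t$ and vanishes at $t=0$ vanishes where $|t|<\dist(x,\partial B)$.
\par\noindent
(U2) A distributional solution in $\RE\times X$ which vanishes in $(-T,T)\times B$ vanishes where $|t|+d(x)<T$. This is the Holmgren--John theorem \cite{John49}.
\vskip5pt
The pulse is a finite real measure $\chi$ on $[0,\varepsilon]$ such that
$$
c_\chi:=\int e^{\omega t}d\chi(t)\int e^{-\omega t}d\chi(t)\ne0\,.
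$$
This holds for all $\lambda$ if $\chi$ is positive, as in \cite{MP}, and for all $\lambda$ outside a discrete set if $\chi\ne0$. The instantaneous pulse is the Dirac mass at $0$, with $\varepsilon=0$. We suppose that $\varepsilon$ is smaller than the radius of $B$ and that
$$
T:=t_\circ/2-\varepsilon>0\,.
$$
The source $\chi f$ generates the wave $u_f(t)=\int_{[0,t]}\Sin(t-t')f\,d\chi(t')$, which is zero for $t<0$. The data are given by the operator
$$
\mathsf U:L^2(B)\to L^2((0,t_\circ)\times B)\,,\qquad \mathsf Uf:=1_Bu_f\,.
$$
Since the free wave is known, measuring $\mathsf U$ amounts to measuring the scattered wave.
\par
Let $\chi_2$ be the convolution of $\chi$ with its reflection. It is an even measure on $[-\varepsilon,\varepsilon]$ and $\int\cosh(\omega t)\,d\chi_2=c_\chi$. For even $h\in L^2((-T,T);L^2(B))$ we define
$$
Wh:=A\int_{-T}^T\Cos(t)h(t)\,dt\,,\qquad A:=\int\Cos(t)\,d\chi_2(t)\,.
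$$
Let $\Cs$ be the Hilbert space of even functions in $H^3_0((-T,T);L^2(B))$. Integration by parts gives
$$
(\lambda-\Delta_\Lambda)Wh=Wh^\sharp,\qquad h^\sharp:=\lambda h-h''\,,\qquad h\in\Cs\,.
$$
Fix $\kappa\ge(\lambda-\lambda_\Lambda)^{-1}$. On $L^2(B)\oplus\Cs$ we introduce the Hermitian form
\be\label{q}
q(f,h):=s\re\big(2\langle f,Wh\rangle-\langle Wh^\sharp,Wh\rangle-\langle f,R^0_\lambda f\rangle\big)+2\kappa\,\|f-Wh^\sharp\|^2\,.
\ee

\begin{lemma}\label{data}
The form $q$ is bounded and is an explicit affine function of $\mathsf U$. An error of operator norm $\delta'$ in $\mathsf U$ changes $q(f,h)$ by at most $c_*\delta'\|(f,h)\|^2$, where $c_*$ depends only on $\lambda,\kappa,\chi,t_\circ$.
\end{lemma}
\begin{proof}
For $|t|<t_\circ-\varepsilon$ the data give
$$
Y(t)f:=\int1_B\big(u_f(t'+t)-u_f(t'-t)\big)\,d\chi(t')=1_B(\chi_2*\Sin)(t)f=1_BA\Sin(t)f\,.
$$
Let $h,k$ be even and in $H^1_0((-T,T);L^2(B))$. By $2\Cos(t)\Cos(t')=\Cos(t+t')+\Cos(t-t')$ and an integration by parts,
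\begin{align*}
\langle f,Wh\rangle&=-\int\langle Y(t)f,h'(t)\rangle\,dt\,,\\
\langle Wk,Wh\rangle&=\iint\langle k(t),(\chi_2*Y)(t-t')h'(t')\rangle\,dt\,dt'\,.
\end{align*}
These formulae involve $Y(t)$ only for $|t|<2T+\varepsilon=t_\circ-\varepsilon$. By the Cauchy--Schwarz inequality in $t$, their right-hand sides, which are linear in $\mathsf U$, are bounded by $C\|\mathsf U\|\,\|f\|\,\|h\|_{H^1}$ and $C\|\mathsf U\|\,\|k\|_{L^2}\|h\|_{H^1}$. It remains to expand the square in \eqref{q} and take real parts.
\end{proof}

\begin{lemma}\label{identity}
With $r:=f-Wh^\sharp$ one has
\be\label{id}
q(f,h)=\langle f,|F^\Lambda_\lambda|f\rangle+\langle r,(2\kappa-sR^\Lambda_\lambda)r\rangle\,,\qquad\kappa\le2\kappa-sR^\Lambda_\lambda\le3\kappa\,.
\ee
\end{lemma}
\begin{proof}
Since $R^\Lambda_\lambda Wh^\sharp=Wh$,
$$
\langle r,R^\Lambda_\lambda r\rangle=\langle f,R^\Lambda_\lambda f\rangle-2\re\langle f,Wh\rangle+\langle Wh^\sharp,Wh\rangle\,.
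$$
Insert this in \eqref{q} and use $sF^\Lambda_\lambda=|F^\Lambda_\lambda|$ and $0\le R^\Lambda_\lambda\le\kappa$.
\end{proof}

We define the finite-time data operator in $L^2(B)$ by
\be\label{FT}
\langle f,F^{\Lambda,T}_\lambda f\rangle:=\inf\big\{q(f+(\lambda-\Delta)\varphi,h):\varphi\in C_c^\infty(B),\ h\in\Cs\big\}\,.
\ee
Besides $\mathsf U$, the only information on the scatterer which enters here is the choice of $s$, $\lambda$ and $\kappa$. Put
$$
\Vs:=\{(\lambda-\Delta_\Lambda)(Wh+\varphi):h\in\Cs,\ \varphi\in C_c^\infty(B)\}\,,\qquad\Ns:=\Vs^\perp\subset\Hs\,.
$$
Since $F^\Lambda_\lambda(\lambda-\Delta)\varphi=0$, the infimum in \eqref{FT} is $\langle f,|F^\Lambda_\lambda|f\rangle$ plus the squared distance from $f$ to $\Vs$ in the Hilbert norm defined by $2\kappa-sR^\Lambda_\lambda$. So \eqref{FT} does define a bounded nonnegative operator and, with $P_\Ns$ the orthogonal projection onto $\Ns$,
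\be\label{compare}
|F^\Lambda_\lambda|+\kappa\,1_BP_\Ns1_B\le F^{\Lambda,T}_\lambda\le|F^\Lambda_\lambda|+3\kappa\,1_BP_\Ns1_B\,.
\ee

\begin{lemma}\label{extension}
If $p\in\Ns$, then $1_Bp$ extends to an element of $\As(X_T)$.
\end{lemma}
\begin{proof}
Orthogonality to $(\lambda-\Delta)C_c^\infty(B)$ means that $1_Bp\in\As(B)$. By (U1), $\Cos(t)p=\cosh(\omega t)p$ at the points of $B$ with $\dist(x,\partial B)>|t|$. Hence $Ap=c_\chi p$ near the center of $B$.
\par
Let $P(t):=1_X\Cos(t)Ap$. Orthogonality to $Wh^\sharp$ means that $\int\langle P,\lambda h-h''\rangle\,dt=0$ for $h\in\Cs$. The same is true for odd $h$, because $P$ is even. Thus $(\lambda-\partial_t^2)P$, which solves the wave equation in $\RE\times X$, vanishes in $(-T,T)\times B$. By (U2) it vanishes near $\{0\}\times X_T$. There $P(t)=\cosh(\omega t)Ap$, and the wave equation gives $\Delta Ap=\lambda Ap$ in $X_T$. By analyticity, $c_\chi^{-1}Ap=p$ in all of $B$.
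\end{proof}

\section{Inverse scattering in finite time.}

\subsection{Reconstruction from exact data.}

\begin{theorem}\label{exact}
Assume {\rm(S)}. The operator $F^{\Lambda,T}_\lambda$ is compact and
\be\label{range}
\ran\big((F^{\Lambda,T}_\lambda)^{1/2}\big)=\ran\big(|F^\Lambda_\lambda|^{1/2}\big)+1_B\Ns\subset\{w|B:w\in\As(X_T)\}\,.
\ee
Let $\{\psi_k\}$ be an orthonormal basis of $L^2(B)$ made of its eigenfunctions, with eigenvalues $\mu_k\ge0$. For $x\notin\overline B$ put
$$
I(x):=\sum_k\frac{|\langle g^x,\psi_k\rangle_{L^2(B)}|^2}{\mu_k}\,,
$$
where $0/0:=0$ and $c/0:=+\infty$ for $c>0$. Then:
\par\noindent
{\rm(i)} $I(x)=+\infty$ if $x\in X_T$;
\par\noindent
{\rm(ii)} $I(x)<+\infty$ if {\rm(M)} holds and $d\sigma\ge c\,dx$, $c>0$, in a neighborhood of $x$;
\par\noindent
{\rm(iii)} for a sound-soft or sound-hard scatterer, $I(x)<+\infty$ if $x$ is an interior point of $K$, and also if $x\in X$ and $d(x)>t_\circ/2$.
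\end{theorem}
\begin{proof}
We use Douglas' lemma \cite{Dou}: for bounded operators with values in the same Hilbert space, $\ran(J_1)\subset\ran(J_2)$ if and only if $J_1J_1^*\le CJ_2J_2^*$ for some $C$. Applied to \eqref{compare} and to $J(f,p):=|F^\Lambda_\lambda|^{1/2}f+1_BP_\Ns p$, it gives the equality in \eqref{range}. Since $|F^\Lambda_\lambda|=1_B|D_\lambda|1_B$, it also gives
\be\label{ranF}
\ran(|F^\Lambda_\lambda|^{1/2})=1_B\ran(|D_\lambda|^{1/2})\,.
\ee
The inclusion in \eqref{range} now follows from \eqref{ranD} and Lemma \ref{extension}. In particular $(F^{\Lambda,T}_\lambda)^{1/2}$ takes values in $H^1(B)$, and it is compact by the closed graph theorem. The series $I(x)$ converges if and only if $g^x|B$ belongs to its range.
\par
(i) Suppose that $g^x=w$ in $B$ with $w\in\As(X_T)$. Then $g^x=w$ in the connected set $X_T\backslash\{x\}$. This is impossible, since $g^x$ is unbounded near $x$ and $w$ is not.
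\par
(ii) The function $|R^0_\lambda f|^2$ is subharmonic outside $\overline B$. If $d\sigma\ge c\,dx$ on $B(x,t)\subset K$, then
\be\label{solid}
|\langle g^x,f\rangle|^2\le Ct^{-n}\int_K|R^0_\lambda f|^2d\sigma\le Ct^{-n}\langle f,|F^\Lambda_\lambda|f\rangle\,,
\ee
and so $g^x|B\in\ran(|F^\Lambda_\lambda|^{1/2})$.
\par
(iii) Interior points of $K$ are covered by (ii). Let $d(x)>t_\circ/2$. Waves outside a sound-soft or sound-hard scatterer travel at most at unit speed with respect to $d$; the energy argument for this uses only $|\nabla d|\le1$ and needs no regularity of $K$. Hence $Wh=0$ where $d>T+\varepsilon=t_\circ/2$. Choose a smooth $\phi$, radial about $x$ and supported in a small ball inside $\{d>t_\circ/2\}$, such that $R^0_\lambda\phi=g^x$ outside that ball. Then $\langle\phi,Wh+\varphi\rangle=0$ for all $h\in\Cs$ and $\varphi\in C_c^\infty(B)$, that is, $R^\Lambda_\lambda\phi\in\Ns$. Since $g^x=R^\Lambda_\lambda\phi-D_\lambda\phi$ in $B$, the claim follows from \eqref{range} and \eqref{ranF}.
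\end{proof}

\begin{remark}\label{optimal}
Consider a sound-soft or sound-hard scatterer and an instantaneous pulse. Apart from $\overline B$, $\partial K$ and the front $\{d=t_\circ/2\}$, the series diverges exactly on $X_{t_\circ/2}$. The data cannot tell whether a point with $d(x)>t_\circ/2$ is occupied. Indeed, adding to $K$ a small closed ball around it does not change $\Cos(t)f$ for $|t|\le t_\circ/2$ and $f\in L^2(B)$. By $\langle f,\Cos(2t)f\rangle=2\|\Cos(t)f\|^2-\|f\|^2$, it does not change $\mathsf U$ either.
\end{remark}

\subsection{Reconstruction from noisy data.}
Let $0<\delta<1/e$ and $L:=\log(1/\delta)$. Let $q^\delta$ be a Hermitian form such that $|q^\delta(f,h)-q(f,h)|\le\delta\|(f,h)\|^2$, and let $Q^\delta$ be its operator in $L^2(B)\oplus\Cs$. By Lemma \ref{data}, such a form is obtained from data with an error at most $\delta/c_*$. For $x\notin\overline B$ we define
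\be\label{Idelta}
I_\delta(x):=\big\langle(g^x,0),(Q^\delta+2\delta)^{-1}(g^x,0)\big\rangle=\sup_{(f,h)\ne0}\frac{|\langle g^x,f\rangle|^2}{q^\delta(f,h)+2\delta\|(f,h)\|^2}\,.
\ee
The denominator lies between $q+\delta\|\cdot\|^2$ and $q+3\delta\|\cdot\|^2$.
\par
We say that $K$ satisfies the cone condition if there are $c_0\in(0,1]$ and $t_1>0$ such that for every $x\in X$ there is a unit vector $e$ with
\be\label{cone}
\dist(x+te,K)\ge c_0\,(\dist(x,K)+t)\,,\qquad0\le t\le t_1\,.
\ee
This holds for the closure of a Lipschitz open set and for every closed subset of its boundary: move away from the boundary along the vertical axis of a local graph. It also holds if $K$ has positive reach, that is, if all points close enough to $K$ have a unique nearest point in $K$. In that case, for $x$ close to $K$ and $t$ small, $\dist(x+te,K)=\dist(x,K)+t$ when $e$ points away from the nearest point (see \cite[Theorem 4.8]{Fed}). Convex bodies, $C^{1,1}$ obstacles and smooth screens with smooth edge have positive reach.

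\begin{theorem}\label{stable}
Assume {\rm(S)}, {\rm(M)} and the cone condition. Suppose that, for some $c,N>0$, $\sigma(B(x,t))\ge c\,t^N$ for all $x\in K$ and $0<t\le1$. Let $0<T'<T-\varepsilon$ and put
$$
K_\delta:=\{x\notin\overline B:I_\delta(x)\le L^{n+N+1}\}\,.
$$
There are $C,\delta_0>0$ and $\gamma\in(0,1]$ such that, for $\delta<\delta_0$ and every $q^\delta$ as above:
\par\noindent
{\rm(a)} $\dist(x,K\cap K_\delta)\le1/L$ for every $x\in K$; if $d\sigma\ge c\,dx$ on $K$, then $K_\delta$ contains every $x$ with $B(x,1/L)\subset K$;
\par\noindent
{\rm(b)} $\dist(x,K)\le C(\log L/L)^\gamma$ for every $x\in K_\delta\cap X_{T'}$.
\par\noindent
Hence, for every sampling region $Z$ with $K\subset Z\subset K\cup X_{T'}$, the Hausdorff distance satisfies
$$
d_H(K_\delta\cap Z,K)\le C\left(\frac{\log\log(1/\delta)}{\log(1/\delta)}\right)^\gamma.
$$
If $K$ has positive reach, one can take $\gamma=1$.
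\end{theorem}

The condition on $\sigma$ holds with $N=n$ for Lebesgue measure on a Lipschitz obstacle, and with $N=n-1$ for surface measure on a screen with Lipschitz edge. The proof uses the next two lemmas and Lemma \ref{source} in the Appendix.

\begin{lemma}\label{inside}
Under {\rm(S)} and {\rm(M)}, $\int_KI_\delta\,d\sigma\le CL^n$.
\end{lemma}
\begin{proof}
Define $G\ge0$ in $L^2(B)$ by $\langle f,Gf\rangle=\int_K|\langle g^x,f\rangle|^2d\sigma(x)$. By (M) and \eqref{id}, $q(f,h)\ge\langle f,Gf\rangle$. Thus $I_\delta(x)\le\langle g^x,(G+\delta)^{-1}g^x\rangle$ and
$$
\int_KI_\delta\,d\sigma\le\tr\big(G(G+\delta)^{-1}\big)\,.
$$
The map $x\mapsto g^x\in L^2(B)$ is real analytic near $K$. Its Taylor polynomials of degree $j$ on finitely many small balls covering $K$ provide an orthogonal projection $\Pi$ of rank at most $Cj^n$ with $\|(1-\Pi)g^x\|\le C2^{-j}$ on $K$. Use $G(G+\delta)^{-1}\le1$ on the range of $\Pi$ and $G(G+\delta)^{-1}\le G/\delta$ on its complement. The trace is then at most $Cj^n+C4^{-j}/\delta$. Take $j=\lceil L\rceil$.
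\end{proof}

If $I_\delta(x)$ is not large, then a wave with no source in $X$ imitates, as seen from $B$, a point source at $x$.

\begin{lemma}\label{dual}
Let $0<\rho_0<T$ and $B':=\{y\in B:\dist(y,\partial B)>\varepsilon+\rho_0\}$. Let $x\notin\overline B$ and $M:=(1+I_\delta(x))^{1/2}$. There is a solution $V\in C(\RE;L^2(X))$ of the wave equation in $\RE\times X$ such that
\be\label{mimic}
\begin{aligned}
&\|V(t)\|_{L^2(X)}\le CMe^{\omega|t|}\,,&&t\in\RE\,,\\
&\|V(t)-\cosh(\omega t)g^x\|_{L^2(B')}\le CM\sqrt\delta\,,&&|t|\le T-\rho_0\,,
\end{aligned}
\ee
with $C$ independent of $x$ and $\delta$.
\end{lemma}
\begin{proof}
By \eqref{id} and \eqref{Idelta},
$$
|\langle g^x,f\rangle|^2\le M^2\big(\||D_\lambda|^{1/2}f\|^2+3\kappa\|f-Wh^\sharp\|^2+3\delta\|f\|^2+3\delta\|h\|_\Cs^2\big)\,.
$$
By Riesz' theorem there are $w\in\ran(|D_\lambda|^{1/2})\subset\As(X)$, $p\in\Hs$, $f_1\in L^2(B)$ and $h_1\in\Cs$, with $\|w\|+\|p\|\le CM$ and $\|f_1\|+\|h_1\|\le CM\sqrt\delta$, such that
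$$
\langle g^x,f\rangle=\langle w,f\rangle+\langle p,f-Wh^\sharp\rangle+\langle f_1,f\rangle+\langle h_1,h\rangle_\Cs
$$
for all $f,h$. In other words,
\be\label{two}
p=g^x-w-f_1\quad\text{in }B\,,\qquad\langle p,Wh^\sharp\rangle=\langle h_1,h\rangle_\Cs\,.
\ee
Choose a real even $\zeta\in C_c^\infty(-\rho_0,\rho_0)$ with $\int\zeta(t)\cosh(\omega t)\,dt=1/c_\chi$, and put $P:=\zeta*(1_X\Cos(\cdot)Ap)$. The second identity in \eqref{two}, with $h=\frac12(\zeta(t-\cdot)+\zeta(t+\cdot))f$ and $f\in L^2(B)$ arbitrary, gives
\be\label{ode}
\|(\lambda-\partial_t^2)P(t)\|_{L^2(B)}\le CM\sqrt\delta\,,\qquad|t|\le T-\rho_0\,.
\ee
By the first identity and (U1), $\Cos(t)p=\cosh(\omega t)(g^x-w)-\Cos_0(t)f_1$ in $B'$ for $|t|\le\varepsilon+\rho_0$. Integration against $\zeta*\chi_2$ gives $\|P(0)-(g^x-w)\|_{L^2(B')}\le CM\sqrt\delta$. Since $P'(0)=0$, \eqref{ode} implies
$$
\|P(t)-\cosh(\omega t)(g^x-w)\|_{L^2(B')}\le CM\sqrt\delta\,,\qquad|t|\le T-\rho_0\,.
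$$
Take $V(t):=P(t)+\cosh(\omega t)w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
(a) For $x\in K$, Lemma \ref{inside} shows that $K\cap B(x,1/L)$ contains a point where $I_\delta\le CL^{n+N}$. For small $\delta$ this point is in $K_\delta$. The second statement follows from \eqref{solid} with $t=1/L$.
\par
(b) Decrease $t_1$ so that $T'+4t_1<T-\varepsilon$. The set
$$
\{y\in X:\dist(y,K)\ge c_0t_1,\ d(y)\le T'+t_1\}
$$
is compact. Covering it by finitely many small balls, we find $\rho_0>0$ with the following property. Each of its points is the end of a path of length at most $T'+\varepsilon+2t_1$, which keeps a distance at least $5\rho_0$ from $K$ and starts at a point $x_0$ with $B(x_0,\varepsilon+2\rho_0)\subset B$. We decrease $\rho_0$ and choose $\eta\in(0,1/2)$ so that
$$
5\rho_0\le c_0t_1\,,\qquad\omega\rho_0\le1\,,\qquad(1+\eta)(T-t_1+\rho_0)+6\rho_0\le T\,.
$$
Let $x\in X_{T'}\backslash\overline B$, $a:=\min\{\dist(x,K),1\}$, and let $e$ be as in \eqref{cone}. Take such a path to $x+t_1e$ and continue it along the segment to $x$. Parametrize the whole path by arc length $\xi\in[0,S]$; then $t_1\le S<T-t_1$. At the point $\xi$ its distance from $K$ is at least $5\rho(\xi)$, where
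$$
\rho(\xi):=\min\{\rho_0,\,c_0(a+S-\xi)/5\}\,.
$$
Put $\xi_0=0$ and $\xi_{i+1}=\min\{\xi_i+\rho(\xi_i),S\}$, until $\xi_k=S$. The corresponding points $x_i$ and the radii $\rho_i=\rho(\xi_i)$ form a chain in the sense of \eqref{chain}, with $x_k=x$ and $k\le C+C\log(1/a)$. By Lemmas \ref{dual} and \ref{source}, with $b=1$, there is $\gamma\in(0,1]$ such that
$$
1+I_\delta(x)\ge c\,a^CL^{-3}\exp(c\,a^{1/\gamma}L)\,.
$$
If $a\ge C'(\log L/L)^\gamma$, with $C'$ large and $\delta$ small, the right-hand side exceeds $1+L^{n+N+1}$. This proves (b).
\par
Let now $K$ have positive reach, and take $t_1$ small. For small $\delta$, what has just been proved shows that every $x\in K_\delta\cap X_{T'}$ has $a=\dist(x,K)<\rho_0$. Let $e$ point away from the nearest point of $K$. Stop the path at $x_k=x+(5\rho_0-a)e$ and use the constant radius $\rho_0$. Then $k\le C$ and $b=a/\rho_0$, so Lemma \ref{source} gives $1+I_\delta(x)\ge cL^{-3}e^{caL}$. Hence $a\le C\log L/L$.
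\end{proof}

\subsection{Application to perfect conductors.}
Let $n=3$ and let all functions take values in $\mathbb C^3$. Take $\Hs=L^2(X)^3$ and $\Delta_\Lambda=-\curl\curl$ with form domain $H_0(\curl,X)$, the closure of $C_c^\infty(X)^3$. Replace $\Delta$ by $-\curl\curl$ in \eqref{ext}, in \eqref{FT} and in the definitions of $R^0_\lambda$, $\Cos_0$ and $\As$. Then $u_f$ is the electric field outside the perfect conductor $K$. The Laplace transform was used to make Maxwell's equations coercive in \cite{Jais}. The test functions are the dipole fields
$$
g^x_i:=(1-\lambda^{-1}\nabla\dive)(g^xe_i)\,,\qquad i=1,2,3\,,
$$
for which $\langle g^x_i,f\rangle=e_i\cdot R^0_\lambda f(x)$. We let $I$ and $I_\delta$ be the sums of the three corresponding indicators.

\begin{theorem}\label{maxwell}
For every $\lambda>0$, with $s=-1$, all statements of Theorem \ref{exact} hold for an arbitrary compact perfect conductor with connected complement. If $K$ is the closure of a Lipschitz open set, Theorem \ref{stable} holds with $N=3$.
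\end{theorem}
\begin{proof}
Extension by zero embeds $H_0(\curl,X)$ isometrically in $H(\curl,\RE^3)$. So the argument of Section \ref{soft} gives (S) and (M) with $d\sigma=\lambda\,dx$. Solutions of $\curl\curl w+\lambda w=0$ are divergence free, and their components solve $\Delta w=\lambda w$. Finite propagation speed in $X$ holds as before. So does (U1), because $\partial_t^2\dive U=0$ and $\dive U$ has zero Cauchy data. Only two steps need a change. Both use the fact that, if $\partial_t^2U=-\curl\curl U$, then the components of $\partial_t^2U$ solve the scalar wave equation.
\par
In Lemma \ref{extension}, apply (U2) to $(\lambda-\partial_t^2)\partial_t^2P$. It follows that $\partial_t^2P=\lambda\cosh(\omega t)w$ near $\{0\}\times X_T$, with $w\in\As(X_T)$. In $B$ one has $P(t)=\cosh(\omega t)Ap$, hence $w=Ap$ there, and $w/c_\chi$ is the required extension.
\par
Let $M^2=1+I_\delta(x)$. The proof of Lemma \ref{dual} gives vector fields $V_i$ satisfying \eqref{mimic} with $g^x_i$ in place of $g^x$. By \eqref{ode} and the smoothness of $\zeta$, the fields $\lambda^{-1}\partial_t^2V_i$ satisfy \eqref{mimic} too. Since $\sum_ie_i\cdot g^x_i=2g^x$ away from $x$, the scalar wave
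$$
V:=\frac1{2\lambda}\sum_{i=1}^3e_i\cdot\partial_t^2V_i
$$
satisfies \eqref{mimic} as it stands, and Lemma \ref{source} applies to it.
\end{proof}

\section{Appendix.}

Here $B_R:=B(0,R)$ and $\Pi_m$ is the projection onto spherical harmonics of degree $m$ in the angular variable. We fix $\eta\in(0,1/2)$ and an even probability density $\zeta\in C_c^\infty(-\eta/4,\eta/4)$. In the first two lemmas the constants depend only on $n$, $\eta$ and $\zeta$.

\begin{lemma}\label{mode}
Let $1\le R\le5$ and let $U\in C(\RE;L^2(B_R))$ solve the wave equation. If $\|U(t)\|_{L^2(B_1)}\le\beta$ for $|t|\le R-1+\eta$, then
$$
\|\Pi_m(\zeta*U)\|_{L^2((-\eta/4,\eta/4)\times B_R)}\le C^{m+1}\beta\,,\qquad m\ge0\,.
$$
\end{lemma}
\begin{proof}
The function $\widetilde U:=\zeta*U$ is smooth, by elliptic regularity. For $|t|\le t_*:=R-1+3\eta/4$ the norms of $\widetilde U$, $\partial_t\widetilde U$ and $\Delta\widetilde U=\zeta''*U$ in $L^2(B_1)$ are at most $C\beta$. So is the norm of $\nabla\widetilde U$ in $L^2(B_{1-\eta/4})$. The $L^2(\mathbb S^{n-1})$-valued function $u(t,r):=r^{(n-1)/2}\Pi_m\widetilde U(t,r\,\cdot)$ solves
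$$
u_{rr}=u_{tt}+(\nu^2-\tfrac14)r^{-2}u\,,\qquad\nu:=m+\tfrac n2-1\,.
$$
We can choose $r_0\in(1-\eta/2,1-\eta/4)$ so that
$$
\mathcal E(r):=\int_{|t|<t_*-(r-r_0)}\big(\|u_r\|^2+\|u_t\|^2+(m+1)^2\|u\|^2\big)\,dt
$$
satisfies $\mathcal E(r_0)\le C(m+1)^2\beta^2$. Differentiate in $r$ and integrate by parts in $t$. The boundary terms are nonpositive, and the remaining terms give $\mathcal E'\le C(m+1)\mathcal E$ on $[r_0,R)$. Since $t_*-(R-r_0)>\eta/4$, Gronwall's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{step}
There are $C>0$ and $\vartheta\in(0,1)$ such that for every $\beta\in(0,1]$ there is an even probability density $\phi$, with $\int\phi(t)e^{|t|}dt\le C$ and the following property. If $U\in C(\RE;L^2(B_3))$ solves the wave equation, $\|U(t)\|_{L^2(B_3)}\le e^{|t|}$ for all $t$ and $\|U(t)\|_{L^2(B_1)}\le\beta$ for $|t|\le1+\eta$, then
$$
\|(\phi*U)(0)\|_{L^2(B_2)}\le C\beta^\vartheta.
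$$
\end{lemma}
\begin{proof}
Let $\tau\ge1$, $\mathcal G(t):=(\tau/2\pi)^{1/2}e^{-\tau t^2/2}$, $\phi:=\mathcal G*\zeta$ and $v:=(\phi*U)(0)$. In $v=\int\mathcal G(t)(\zeta*U)(t)\,dt$ we use Lemma \ref{mode}, with $R=2$, for $|t|<\eta/4$, and the decay of $\mathcal G$ for the other $t$. For every $J$ this gives
$$
\Big\|\sum_{m\le J}\Pi_mv\Big\|_{L^2(B_2)}\le\sqrt\tau\,C^{J+1}\beta+Ce^{-c\tau}.
$$
The function $(\xi,y)\mapsto\int\mathcal G(i\xi-t)(\zeta*U)(t,y)\,dt$ is harmonic in $(-1,1)\times B_3$, has $L^2$ norm at most $Ce^{\tau/2}$, and equals $v$ at $\xi=0$. Hence $v$ extends holomorphically to a fixed complex neighborhood of $\overline{B_2}$, where it is bounded by $Ce^{\tau/2}$. By the Bernstein--Walsh--Siciak theorem \cite{Sic}, a holomorphic function bounded by $1$ in such a neighborhood is uniformly within $Ce^{-c_1J}$, on $B_2$, of a polynomial of degree at most $J$. Such polynomials contain no harmonics of degree larger than $J$, so
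$$
\Big\|\sum_{m>J}\Pi_mv\Big\|_{L^2(B_2)}\le Ce^{\tau/2-c_1J}.
$$
Take $J=\lceil\tau/c_1\rceil$ and $\tau=1+c_2\log(1/\beta)$ with $c_2>0$ small.
\end{proof}

Fix $0<\rho_0\le1/\omega$. We call a chain a sequence of points $x_0,\dots,x_k$ and radii $\rho_0,\dots,\rho_k$ such that
\be\label{chain}
\begin{gathered}
B(x_0,\varepsilon+2\rho_0)\subset B\,,\qquad B(x_i,5\rho_i)\subset X\,,\qquad|x_{i+1}-x_i|\le\rho_i\,,\\
\rho_i/2\le\rho_{i+1}\le\rho_i\,,\qquad(1+\eta)\sum_{i<k}\rho_i+6\rho_0\le T\,.
\end{gathered}
\ee

\begin{lemma}\label{source}
Given a chain, let $x\in B(x_k,5\rho_k)\backslash\overline B$ and $b:=\min\{1,\,5-|x-x_k|/\rho_k\}$. If a solution $V\in C(\RE;L^2(X))$ of the wave equation satisfies \eqref{mimic} with some $M\ge1$, then
$$
M^2\ge C^{-k-1}L^{-3}\exp(c\,\vartheta^k\,b\,L)\,.
$$
The constants depend only on $n,\lambda,T,\eta,\rho_0$ and the constant in \eqref{mimic}.
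\end{lemma}
\begin{proof}
Let $j$ be the first index with $|x-x_j|<4\rho_j$, and $j=k$ if there is none. Then $r_*:=|x-x_j|$ satisfies $\rho_j<r_*\le(5-b)\rho_j$. Put $T_i:=T-\rho_0-(1+\eta)\sum_{l<i}\rho_l$. We claim that, for a large constant $C_1$ and every $i\le j$, there is a solution $V_i$ in $\RE\times X$ such that
\be\label{induct}
\begin{aligned}
&\|V_i(t)\|_{L^2(X)}\le C_1^{i+1}Me^{\omega|t|}\,,&&t\in\RE\,,\\
&\|V_i(t)-\cosh(\omega t)g^x\|_{L^2(B(x_i,\rho_i))}\le C_1^{i+1}M\delta^{\vartheta^i/2}\,,&&|t|\le T_i\,.
\end{aligned}
\ee
Take $V_0=V$. Let $i<j$. The point $x$ is at distance at least $\rho_i\ge2^{-i}\rho_0$ from $B(x_i,3\rho_i)$. So $U:=V_i-\cosh(\omega t)g^x$ solves the wave equation in that ball, where its $L^2$ norm is at most $2C_1^{i+1}Me^{\omega|t|}$ if $C_1$ is large. Divide $U$ by $2e^{\omega T}C_1^{i+1}M$, move the origin to $(t,x_i)$ for any $|t|\le T_{i+1}$, and rescale so that $\rho_i$ becomes $1$, preserving the spatial $L^2$ norms. Since $\omega\rho_i\le1$, Lemma \ref{step} applies with $\beta=\delta^{\vartheta^i/2}$. Let $\phi_i(t):=\rho_i^{-1}\phi(t/\rho_i)$ and
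$$
V_{i+1}:=\frac{\phi_i*V_i}{\int\phi_i(t)\cosh(\omega t)\,dt}\,.
$$
The denominator is at least $1$, and this normalized convolution leaves $\cosh(\omega t)$ unchanged. As $B(x_{i+1},\rho_{i+1})\subset B(x_i,2\rho_i)$, we get \eqref{induct} for $i+1$.
\par
We now use polar coordinates $y=x_j+r\hat y$ and a single degree $m\ge1$, with $\nu=m+n/2-1$. By the addition formula, for $r<r_*$ the function $\Pi_mg^x$ coincides with
$$
G_m(y):=(rr_*)^{1-n/2}\,\mathrm I_\nu(\omega r)\,\mathrm K_\nu(\omega r_*)\,Z_m(\hat y)\,.
$$
Here $\mathrm I_\nu,\mathrm K_\nu$ are the modified Bessel functions, and $Z_m$ is the reproducing kernel of the harmonics of degree $m$ at the point $(x-x_j)/r_*$, so that $\|Z_m\|_{L^2(\mathbb S^{n-1})}\ge c$. The function $G_m$ belongs to $\As(\RE^n)$. Hence $\Pi_mV_j-\cosh(\omega t)G_m$ solves the wave equation in the whole ball $B(x_j,5\rho_j)$, and by \eqref{induct} it is small in $B(x_j,\rho_j)$. Since $T_j\ge5\rho_j$, Lemma \ref{mode}, rescaled and with $R=5$, gives
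\be\label{upper}
\|G_m\|_{L^2(B(x_j,5\rho_j))}\le CC_1^{j+1}M\big(1+C^m\delta^{\vartheta^j/2}\big)\,.
\ee
The power series of $\mathrm I_\nu$ has positive coefficients, so $\mathrm I_\nu(\omega r)\ge(r/r_*)^\nu\,\mathrm I_\nu(\omega r_*)$ for $r\ge r_*$. Moreover $\mathrm I_\nu(t)\mathrm K_\nu(t)\ge c/\nu$ for $\nu\ge1$ and $0<t\le5$, because this product decreases in $t$ and is asymptotic to $1/(2\nu)$ as $\nu\to\infty$. We integrate over $r_*<r<5\rho_j$ and use $5\rho_j/r_*\ge e^{b/5}$ and $2^{-k}\rho_0\le r_*\le5\rho_0$:
\be\label{lower}
\|G_m\|^2_{L^2(B(x_j,5\rho_j))}\ge c\,\frac{r_*^{4-n}}{\nu^3}\Big(\Big(\frac{5\rho_j}{r_*}\Big)^{2\nu+2}-1\Big)\ge\frac{e^{2mb/5}-1}{C^{k+1}m^3}\,.
\ee
Choose $m=\lceil c_3\vartheta^kL\rceil$, with $c_3>0$ so small that the bracket in \eqref{upper} is bounded. Then \eqref{upper}, \eqref{lower} and $M\ge1$ give the statement.
\end{proof}

\end{document}
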